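\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\as}{\alpha_S}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}

\title{The Pomeron calculus with all loops in the saturation domain:\\
geometrical scaling and its breakdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the behaviour of the dipole-dipole $S$-matrix in the saturation domain for a
frame-independent Pomeron calculus with the leading-twist BFKL kernel. All Pomeron loops and the
full impact-parameter dependence are kept. Let $Y=\bar\alpha_S\ln(1/x)$, let $\rho$ be the
logarithmic distance between the dipoles, and let $\xi=\kappa Y-\rho$ be the scaling variable. We
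prove that $-\ln S$ equals $\xi^2/(1+\as\sqrt Y+\as^2\rho)$ up to constant factors, uniformly at
weak coupling. For $\ln(1/\as)\ll Y\ll1/\as^2$ geometrical scaling holds, with the exact
coefficient $-\ln S\simeq\xi^2/4\kappa$. At higher energies it fails, and for fixed dipoles
$-\ln S$ grows as $Y^{3/2}/\as$ instead of $Y^2$. For the dipole cascade with the exact BFKL kernel
and local merging we prove $-\ln S\le CY^2(\as^2Y)^{-1/6}$ when $\as^2Y\ge1$, which excludes an
asymptotic Gaussian law in that case too.
\end{abstract}

\noindent Keywords: BFKL Pomeron, Pomeron loops, generating functional, geometrical scaling.

\section{Introduction}

The BFKL Pomeron calculus \cite{BFKL,GLR} builds the high energy amplitude from Pomerons that split
and merge. In the dipole language \cite{MU} each colliding particle develops a random cascade of
dipoles $d_i$, described by the generating functional $Z(Y;[u])=\av{\prod_iu(d_i)}$. The elastic
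$S$-matrix is
\begin{equation}\label{S}
S=\Big\langle\exp\Big(-\sum_{i,j}f(d_i,d'_j)\Big)\Big\rangle .
\end{equation}
Here $f$ is the Born amplitude, the projectile cascade $\{d_i\}$ is evolved over a rapidity $Y_0$,
and the target cascade $\{d'_j\}$ over $Y-Y_0$. Throughout, $Y=\bar\alpha_S\ln(1/x)$.

Let $\xi=\ln(r^2Q_s^2)$, where $Q_s^2\propto e^{\kappa Y}$. Without loops one has
$-\ln S\simeq\xi^2/2\kappa$ at large $\xi$ \cite{LT}. Levin \cite{L06} argued, with a leading-twist
kernel and a scaling ansatz, that the sum of all loops is again a Gaussian in $\xi$. His two
approximations gave the exponents $\xi^2/32$ and $\xi^2/16$ for $\kappa=4$. The second agrees with
the rare-fluctuation estimate $\xi^2/4\kappa$ of Iancu and Mueller \cite{IM}. This value has since
been obtained by summing the large loops, those which cross $Y_0$ \cite{L24}, whereas the classical
equations of the Braun Hamiltonian give $2\xi^2/\kappa$ \cite{L26}. The summation of the short
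loops is listed as open in the recent overview \cite{CG}. Exact solutions with all loops exist in
zero transverse dimensions \cite{UTM}, where there is no variable $\xi$.

Our goal is to determine $S$ deep in the saturation domain with large and short loops included, in
two transverse dimensions, and with no ansatz. Section 2 sets the problem and states the results.
In section 3 we rewrite the sum of all diagrams as a percolation probability. In section 4 we prove
geometrical scaling for $\as^2Y\ll1$, and in section 5 we find the law that replaces it. Section 6
treats the exact BFKL kernel. The comparison with other approaches is left to the conclusions.

\section{Problem setting and the main results}

A Hamiltonian for QCD that satisfies both $s$- and $t$-channel unitarity is not known \cite{L26},
so the merging vertices have to be modelled, as they were in Ref.~\cite{L06}. We take them from the
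requirement that \eq{S} be independent of $Y_0$. This requirement is met if a dipole is emitted at
a rate proportional to its scattering amplitude on the dipoles already present. The rule is due to
Mueller and Salam \cite{MS} in zero dimensions and to Iancu, de Santana Amaral, Soyez and
Triantafyllopoulos \cite{IST} in one dimension. We apply it to dipoles in the transverse plane.

A dipole $d=(x_1,x_2)$ has size $|d|=|x_1-x_2|$. We put
\begin{equation}
N=\frac1{\as^2},\qquad d\mu(d)=\frac{d^2x_1\,d^2x_2}{4\pi^2|d|^4},\qquad
f(d,d')=\frac{k(d,d')}N ,
\end{equation}
where $k(d,d')\le4$ is the number of pairs (an end of $d$, an end of $d'$) at a distance less than
$\min(|d|,|d'|)$. A cascade $\{d_i\}$ emits the dipole $d$ at the rate
\begin{equation}\label{rate}
N\big(1-e^{-A(d)/N}\big)\,d\mu(d),\qquad A(d)=\sum_ik(d,d_i).
\end{equation}
For the generating functional this means
\begin{equation}\label{Z}
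\frac{\partial Z[u]}{\partial Y}=N\int d\mu(d)\,\big(u(d)-1\big)
\Big(Z[u]-Z\big[u\,e^{-k(d,\cdot)/N}\big]\Big).
\end{equation}
The first order in $k$ contains the linear kernel and the Pomeron splitting vertex. The higher
orders contain the vertices for the merging of any number of Pomerons. We keep all of them.

Integration over the position of $d'$ gives
\begin{equation}\label{ker}
\int d\mu(d')\,k(d,d')\,F(|d'|)=\int\frac{dr'^2}{r'^2}\,\min\Big(1,\frac{|d|^2}{r'^2}\Big)F(r').
\end{equation}
Thus $r^{2\gamma}$ is an eigenfunction, and the eigenvalue consists of the two leading-twist poles
of the BFKL kernel:
\begin{equation}
\chi(\gamma)=\frac1\gamma+\frac1{1-\gamma},\qquad
\kappa=\min_{0<\gamma<1}\frac{\chi(\gamma)}\gamma=\frac{27}4\quad(\text{at }\gamma=2/3).
\end{equation}
Ref.~\cite{L06} uses these poles one at a time, which gives $\kappa=4$.

The projectile $P$ and the target $T$ are dipoles of sizes $r$ and $R$. Let $z_P$ and $z_T$ be the
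closest pair of their ends, and let $D=|z_P-z_T|$. We assume $r,R\le10D$ and define
\begin{equation}
\rho_P=\ln\Big(1+\frac{D^2}{r^2}\Big),\quad\rho_T=\ln\Big(1+\frac{D^2}{R^2}\Big),\quad
\rho=\rho_P+\rho_T,\quad\xi=\kappa Y-\rho .
\end{equation}
For a small dipole inside a large target $\rho\simeq\ln(R^2/r^2)$. At large impact parameter
$\rho\simeq\ln(b^4/r^2R^2)$.

\begin{theorem}\label{T1}
For every $\ep\in(0,1)$ there are constants $N_\ep$ and $C_\ep$ such that the following holds for
\eq{Z} in the domain $N\ge N_\ep$, $Y\ge C_\ep\ln N$, $\xi\ge\ep Y$.

\noindent{\rm(a)} As $Y/\ln N\to\infty$ and $\as^2Y\to0$, uniformly in $P$ and $T$,
\begin{equation}\label{GS}
-\ln S=\frac{\xi^2}{4\kappa}\,\big(1+o(1)\big).
\end{equation}
{\rm(b)} Everywhere in the domain,
\begin{equation}\label{MAIN}
\frac1{C_\ep}\,\frac{\xi^2}{1+\as\sqrt Y+\as^2\rho}\;\le\;-\ln S\;\le\;
C_\ep\,\frac{\xi^2}{1+\as\sqrt Y+\as^2\rho}\,.
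\end{equation}
\end{theorem}

The failure of the Gaussian law does not depend on the leading-twist kernel. To show this we also
consider the coordinate-space counterpart of the splitting and merging equation of Ref.~\cite{L06}.
A dipole $(x_1,x_2)$ splits into $(x_1,z)$ and $(z,x_2)$ at the exact rate \cite{MU}
\begin{equation}\label{exact}
\frac{(x_1-x_2)^2}{(x_1-z)^2(z-x_2)^2}\,\frac{d^2z}{2\pi},
\end{equation}
with any ultraviolet cutoff on the daughters. A \emph{cell} is the set of dipoles with size in
$[2^j,2^{j+1})$ and midpoint in one square of the grid of mesh $2^j$. Each pair of dipoles in a
cell merges at the rate $1/N$, one of the two being removed. The Born amplitude is the two-gluon
exchange
\begin{equation}\label{born}
f(d,d')=\frac{\as^2}8\ln^2\frac{(x_1-x_1')^2(x_2-x_2')^2}{(x_1-x_2')^2(x_2-x_1')^2}.
\end{equation}

\begin{theorem}\label{T2}
Let $P$ and $T$ have four distinct ends. For this cascade and all $Y\ge N\ge1$,
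\begin{equation}\label{EX}
-\ln S\le C\,Y^2\,(\as^2Y)^{-1/6}.
\end{equation}
The constant depends on $P$ and $T$, but not on the coupling, the frame or the cutoff.
\end{theorem}

Below, $c$ and $C$ are positive constants that may change from line to line, and a subscript shows
a dependence on a parameter. We write $x_+=\max(x,0)$. In sections 3--5 we take $N,Y\ge2$.

\section{The Pomeron calculus as a percolation problem}

The relation of Reggeon calculus to directed percolation is classical \cite{CS}. For \eq{Z} it
takes an exact form, which is a version of Harris's graphical construction \cite{HA}.

Take a Poisson set of \emph{vertices} $(d,y)$, $0<y<Y$, with density $N\,d\mu\,dy$. Place $P$ at
$y=0$ and $T$ at $y=Y$. \emph{Link} each pair of these points independently with probability
$1-e^{-k(d,d')/N}$. A \emph{path} is a finite chain of links along which $y$ increases. A vertex is
\emph{reached} if a path leads to it from $P$.

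A new vertex is reached when it is linked to $P$ or to an earlier reached vertex. This happens at
the rate (\ref{rate}), so the reached vertices form the cascade of $P$. Reading $y$ backwards gives
the cascade of $T$. Given both cascades at $y=Y_0$, the exponential in \eq{S} is the probability
that no link joins them. Hence
\begin{equation}\label{perc}
S=\Pr(\text{there is no path from $P$ to $T$}),
\end{equation}
which does not involve $Y_0$. To be precise, one first restricts the dipoles to a set of finite
measure, so that all rates are finite. Paths are finite, so $S$ converges monotonically to
\eq{perc} as the restriction is removed. Discarding vertices or links can only increase $S$.

We shall use two standard facts. The first is the Mecke formula \cite{LP}. It says that the mean
number of $n$-tuples of vertices with a given property equals the integral, with weight
$\prod N\,d\mu\,dy$, of the probability that $n$ added points have this property. Since
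$N(1-e^{-k/N})\le k$, mean numbers of paths are bounded by iterations of \eq{ker}.

The second concerns a counter which, whatever the past, leaves the value $i$ for $i+1$ at a rate of
at least $R_i$. The time $\tau$ it needs to pass a given range of values is stochastically smaller
than a sum of independent exponential times with rates $R_i$. Using $(1-x)^{-1}\le e^{2x}$ for
$0\le x\le1/2$, we get
\begin{equation}\label{count}
\av{e^{\theta\tau}}\le\exp\Big(2\theta\sum_i\frac1{R_i}\Big)\qquad\text{for }
0\le\theta\le\tfrac12\min_iR_i .
\end{equation}
Rates will be bounded from below by means of $N(1-e^{-A/N})\ge\frac12\min(A,N)$.

\section{The solution with geometrical scaling behaviour}

\subsection{The Iancu--Mueller configuration}

The lower bound on $S$ comes from the configuration proposed in Ref.~\cite{IM}, in which both
dipoles refrain from radiating.

\begin{lemma}\label{L1}
If $\xi\ge0$, then $-\ln S\le\xi^2/4\kappa+CY\ln Y$.
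\end{lemma}

\begin{proof}
Split $Y=Y_P+Y_T$ so that $\kappa Y_P-\rho_P=\kappa Y_T-\rho_T=\xi/2$. Call a vertex $(d_1,y)$
\emph{dangerous} if it starts a path $d_1,\dots,d_n$, $n\ge1$, which ends before $Y_P$ and has
$|d_n|>D/(16n^2)$. Put $t=Y_P-y$ and $s=\ln(D^2/|d_1|^2)$. We weight the paths with $|d_n|^{4/3}$
and use \eq{ker} with $\chi=\chi(2/3)=2\kappa/3$. The probability of being dangerous is then
\[
p(s,t)\le\sum_{n\ge1}\Big(\frac{16n^2|d_1|}D\Big)^{4/3}\frac{(\chi t)^{n-1}}{(n-1)!}
\le CY^3e^{\frac23(\kappa t-s)} .
\]
The probability that $P$ is linked to no dangerous vertex is $\av{\exp(-\sum k(P,d)/N)}$, where the
sum runs over the dangerous vertices. By Jensen's inequality it is at least $e^{-I}$, with
\begin{equation}\label{I}
I=\int_0^{Y_P}\!dt\int ds\,\min\big(1,e^{s-s_P}\big)\min\big(1,CY^3e^{\frac23(\kappa t-s)}\big)
\end{equation}
and $s_P=\ln(D^2/r^2)=\rho_P+O(1)$. The inner integral is at most $(\kappa t-\rho_P)_++C\ln Y$.
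Therefore $I\le\xi^2/8\kappa+CY\ln Y$.

On this event every vertex reached before $Y_P$ has size at most $D/16$. Its ends lie within
$\sum_n2D/(16n^2)<D/4$ of the ends of $P$. The same argument applies independently to $T$ in the
remaining rapidity interval. The only link that can then join the two cascades is the one between
$P$ and $T$ themselves. It is absent with probability at least $e^{-4}$.
\end{proof}

If $\xi\le-\ep Y$, one can split $Y$ so that each part either vanishes or obeys
$\kappa Y_i-\rho_i\le-\ep Y/2$. Then \eq{I} gives $1-S\le CY^4e^{-\ep Y/3}$ at large $Y$. So the
amplitude is small on this side of the line $\xi=0$.

\subsection{The speed of the front}

We next show that at weak coupling the loops change the speed $\kappa$ only slightly.

\begin{lemma}\label{L2}
For every $\ep\in(0,1)$ there are constants such that $S\le e^{-c_\ep Y}$ whenever $N\ge N_\ep$,
$Y\ge C_\ep\ln N$ and $\xi\ge\ep Y$.
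\end{lemma}

\begin{proof}
Put $\ell_j=De^{j/2}$ and define the boxes
\[
\cB_j=\{d:\ |x_1-z_P|<\ell_j,\ \ 10\ell_j\le|d|<16\ell_j\}.
\]
They are disjoint, and their common measure is a pure number. We have $k\ge1$ for any two dipoles
in the same box or in adjacent boxes. We also have $k\ge1$ between $P$ and $\cB_{-J}$, where
$J=\lceil\rho_P\rceil$. Call a box \emph{filled} when it contains $n_0=\lceil\delta N\rceil$
reached vertices. The number $\delta\le1$ is fixed below.

\emph{Slow steps.} While $\cB_{-J}$ holds $i<n_0$ reached vertices, it gains another at a rate of
at least $c(1+i)$. A box adjacent to a filled one gains vertices at a rate of at least $cn_0$. By
\eq{count} there is an absolute $\theta>0$ such that $\av{e^{\theta\tau}}\le N^C$ for the time
needed to fill $\cB_{-J}$, and $\av{e^{\theta\tau}}\le C$ for each further box, whatever the past.

\emph{Fast steps.} Fix $\eta\in(0,1)$. We claim that there are $n$, $t$ and $\delta$, with
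$n/t\ge\kappa/(1+\eta)$, such that a filled $\cB_j$ fills $\cB_{j+n}$ within the time $t$ with a
probability tending to one as $N\to\infty$, uniformly in the past. By scale invariance we take
$j=0$. We use the tilting argument for branching random walks \cite{BI}.

Consider chains $d_0\in\cB_0,d_1,\dots,d_i$ with the weight $\prod k\,d\mu$. By \eq{ker} the
increments $X$ of $\ln|d|^2$ have independent weights $\min(1,e^{-X})dX$. Multiplying by
$e^{2X/3}/\chi$, with $\chi=9/2$, gives a probability density of mean $3/2$ and finite variance.
For large $i$, Kolmogorov's inequality shows that all partial sums stay within $i^{2/3}$ of their
means with probability at least $1/2$. Such chains have a total weight of at least
$\frac12\chi^ie^{-i-i^{2/3}}$.

Take $n=\lceil3i/2+2i^{2/3}\rceil$. All sizes in these chains are at most
$16\ell_ne^{-i^{2/3}/2}$, so for large $i$ all ends lie within $\ell_n/2$ of $z_P$. One more step
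leads into $\cB_n$ with a weight of at least $c|d_i|^2/\ell_n^2\ge ce^{-3i^{2/3}}$. All these
dipoles lie in a set $\Omega$ of finite measure that does not depend on $d_0$.

Put $t=(1+\eta)i/\chi$, so that $n/t\ge\kappa/(1+\eta)$, and $\beta=(1+\eta)^{-1/2}$. Consider the
free cascade in which each dipole emits into $\Omega$ independently at the rate $\beta k\,d\mu$.
The mean number of descendants of $d_0$ in $\cB_n$ at the time $t$ is at least
\[
c\,\frac{(\beta t)^{i+1}}{(i+1)!}\,\chi^i\,e^{-i-4i^{2/3}}=(1+\eta)^{i/2}e^{-O(i^{2/3})}.
\]
We fix $i$ so large that this exceeds 2. Choose $\delta'$ such that $N(1-e^{-A/N})\ge\beta A$ for
$A\le4\delta'N$. The true cascade can then be coupled to contain the free one for as long as the
latter has fewer than $\delta'N$ members. The free cascade of $n_0$ ancestors consists of
independent families with bounded second moments. For small $\delta$, Chebyshev's inequality shows
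that with probability tending to one it stays below $\delta'N$ members and puts $n_0$ of them in
$\cB_n$. This proves the claim.

\emph{Joining the cascades.} When a fast step fails, we use $n$ slow steps. For large $N$ the time
needed to advance by $n$ boxes therefore obeys
$\av{e^{\theta\tau}}\le e^{\theta t}(1+o(1)C^n)\le e^{\theta(1+\eta)t}$. The time $\tau_P$ needed
to fill $\cB_0$ from $P$ consequently obeys
\[
\av{e^{\theta\tau_P}}\le C_\eta N^C\exp\big(\theta(1+\eta)^2\rho_P/\kappa\big).
\]
For $Y\ge C_\eta\ln N$ it exceeds $Y_P=(1+\eta)^2\rho_P/\kappa+\eta Y$ with probability at most
$e^{-\theta\eta Y/2}$. The same holds for $T$, with boxes around $z_T$. Since
$\rho\le(\kappa-\ep)Y$, we can choose $\eta$ so that $Y_P+Y_T\le(1-\eta)Y$. We have $k\ge1$
between the two boxes with $j=0$. If both are filled, vertices linked to both cascades appear in
the middle interval at a rate of at least $c\delta^2N$. None appears with probability at most
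$e^{-c\delta^2N\eta Y}$.
\end{proof}

\subsection{The exact coefficient}

Lemma \ref{L2} gives only an exponent linear in $Y$. We amplify it by finding many independent
cascades inside the true one.

\begin{lemma}\label{L3}
For every $\ep\in(0,1)$ there are constants such that, for all integers $1\le q\le N/N_\ep$ and all
$Y\ge C_\ep\ln N$, $\xi\ge2\ep Y$,
\begin{equation}\label{copies}
S^{1/q}\le CY\exp\Big(-\Big(1-\frac2N\Big)\frac{(\xi-2\ep Y)^2}{4\kappa q}\Big)+e^{-c_\ep Y}.
\end{equation}
\end{lemma}

\begin{proof}
A \emph{copy} is the random graph of section 3 with $N$ replaced by $N/q$, except that links to $P$
and $T$ keep the probability $1-e^{-k/N}$ and the direct link $PT$ is omitted. Take $q$ independent
copies. Let $A_j(d)$ be the sum of $k(d,d_i)$ over the reached vertices of copy $j$, with $P$
excluded. By concavity their total emission rate obeys
\[
\sum_{j=1}^q\frac Nq\Big(1-e^{-(k(P,d)+qA_j)/N}\Big)\le N\Big(1-e^{-(k(P,d)+\sum_jA_j)/N}\Big).
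\]
The right side is the rate (\ref{rate}) for the union of the copies, and this rate increases with
the configuration. So the true cascade can be coupled to contain the union. Then \eq{S} with
$Y_0=Y$ gives $S\le S_1^q$, where $S_1$ is the probability that one copy has no path from $P$ to
$T$.

In one copy, a \emph{seed} of $P$ is a vertex linked to $P$ with size below $r_0=\min(r,D)/8$. Put
$s=\ln(r_0^2/|d|^2)$. By \eq{ker} the seeds form a Poisson set in the variables $(y,s)$, with a
density between $(1-2/N)/q$ and $1/q$. Let $X_P$ be the minimum of $\kappa y+s$ over the seeds.
Then
\[
\Pr(X_P>x)\le\exp\Big(-\Big(1-\frac2N\Big)\frac{x^2}{2\kappa q}\Big),\qquad0\le x\le\kappa Y .
\]
Define $X_T$ in the same way, with $Y-y$ in place of $y$. The two kinds of seeds lie in disjoint
regions, so $X_P$ and $X_T$ are independent. We sum over the integer part of $X_P$ and use
$x^2+x'^2\ge(x+x')^2/2$. This bounds $\Pr(X_P+X_T>\xi-\ep Y)$ by the first term in \eq{copies}.

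If instead $X_P+X_T\le\xi-\ep Y$, there are seeds $(d,y)$ of $P$ and $(d',y')$ of $T$ with
\[
\kappa(y'-y)-(\rho+s+s')\ge\ep Y .
\]
The distance between $d$ and $d'$ lies between $D/2$ and $22D$. Their value of $\rho$ is therefore
at most $\rho+s+s'+C$. Also $y'-y\ge\ep Y/\kappa$. Lemma \ref{L2}, with $N/q$ and $\ep/2$, shows
that such a pair is unconnected with probability at most $e^{-c_\ep Y}$. By the Mecke formula the
mean number of such unconnected pairs is at most $CY^4e^{-c_\ep Y}$. This gives the second term,
with a smaller $c_\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(a)]
Take $q=\lfloor Y\min(\sqrt Y,\sqrt{N/Y})\rfloor$. In the stated limit $N/q\to\infty$ and
$\ln Y\ll Y^2/q\ll Y$. Lemma \ref{L3}, with any small $\ep'$ in place of $\ep$, gives
$-\ln S\ge(\xi-2\ep'Y)^2/4\kappa-o(Y^2)$. We let $\ep'\to0$ and combine this with Lemma \ref{L1}.
\end{proof}

\section{The solution beyond geometrical scaling}

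At higher energies a different configuration wins. Each quark is surrounded by a small saturated
cloud, whose radius $a(y)\propto e^{vy}$ is made to grow slowly. For this one has to suppress the
dipoles of size $va$ along the edge of the cloud. There are about $1/v$ places for them, and
saturation limits the emission rate at each place to about $N$. The cost in $-\ln S$ is $NY/v$.
Suppressing the radiation of the quark outside its cloud costs $vY^2$. The sum is smallest at
$v\sim\sqrt{N/Y}$, where it is of order $\sqrt N\,Y^{3/2}$. We now prove this estimate, and then
show that no configuration does better by more than a constant factor.

\subsection{Slowly growing clouds}

\begin{lemma}\label{L4}
For $0<v\le1$ we have $-\ln S\le CNY/v+Y(2vY-\rho_P)_+$.
\end{lemma}

\begin{proof}
Let $\varphi(x)$ be the distance from $x$ to the nearer end of $P$. Put
\[
h(d)=\max\big(\varphi(x_1),\varphi(x_2),|d|\big),\qquad a(y)=\frac D4\,e^{-v(Y-y)},\qquad
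t(d,y)=\frac1v\ln\frac{a(y)}{h(d)} .
\]
Call $(d,y)$ \emph{allowed} if $t\ge0$, and \emph{forbidden} otherwise. Allowed dipoles have
$k(d,T)=0$. Let $p(d,y)$ be the probability that an added point $(d,y)$ is reached by a path whose
intermediate vertices are all allowed. Given the allowed part of the graph, the forbidden vertices
reached in this way form a Poisson set. If this set is empty and the link $PT$ is absent, there is
no path to $T$. Jensen's inequality gives
\begin{equation}\label{J}
-\ln S\le4+N\int_{\rm forbidden}d\mu\,dy\;p(d,y).
\end{equation}

We claim that, with $\eta=1/256$ and $K=64$,
\begin{equation}\label{super}
p(d,y)\le\bar p(d,y)=\Big(\frac{|d|}{\eta v\,h(d)}\Big)^{3/2}e^{Kt(d,y)_+}.
\end{equation}
This is trivial if $|d|\ge\eta vh(d)$. Otherwise both ends of $d$ have $\varphi>|d|$, so
$k(P,d)=0$. Let $p_n$ be the probability defined as $p$, but for paths of at most $n$ links. Then
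$p_0=0$, and for such $d$
\[
p_{n+1}(d,y)\le\int_{{\rm allowed},\ y'<y}d\mu(d')\,dy'\;k(d,d')\,p_n(d',y').
\]
If $k(d,d')>0$, then $h(d')\ge h(d)-2|d|\ge(1-2\eta v)h(d)$. It follows that
$(h(d)/h(d'))^{3/2}\le2$ and $t(d',y)\le t(d,y)+4\eta$. Suppose that $p_n\le\bar p$. Since
$\partial t/\partial y=1$, the integral of the exponential over $y'$ is at most
$e^{Kt(d,y)+4\eta K}/K$. The integral over $d'$ follows from \eq{ker} with $\chi(3/4)=16/3$. Thus
\[
p_{n+1}\le\frac{2e\,\chi(3/4)}K\,\bar p<\bar p,
\]
and \eq{super} follows by induction.

It remains to integrate over the forbidden dipoles at fixed $y$. Those linked to $P$ have
$|d|>a/2$. By \eq{ker} they contribute to the integrand in \eq{J} at most
\[
1+\big(\ln(4r^2/a^2)\big)_+\le C+(2vY-\rho_P)_+ .
\]
A forbidden dipole of size $l$ that is linked to an allowed one has an end with
$\varphi<a+\min(l,a)$. If $l\le a$, this end also has $\varphi>a-l$. It therefore lies in a set of
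area at most $Ca\min(l,a)$. Since $h(d)>a$, \eq{super} bounds the contribution of these dipoles by
\[
CN\int_0^\infty\frac{dl}{l^3}\,a\min(l,a)\,\min\Big(1,\Big(\frac l{\eta va}\Big)^{3/2}\Big)
\le\frac{CN}v .
\]
Integration over $y$ completes the proof.
\end{proof}

\subsection{Independent channels in the transverse plane}

\begin{lemma}\label{L5}
There is a constant $C_0\ge1$ with the following property. If $m\ge1$ is an integer, $s\ge m$, and
$Y\ge C_0\big(\ln N+m(\rho+s)\big)$, then $-\ln S\ge cY\min(s,Nm)$.
\end{lemma}

\begin{proof}
Join $z_P$ to $z_T$ by $m$ broken lines. Line $j$ consists of the equal sides of the isosceles
triangle with base $z_Pz_T$ and base angle $j/m$, all the triangles being on the same side of the
base. Let $\psi(z)$ be the distance from $z$ to $\{z_P,z_T\}$. A point $z$ of one line is at a
distance of at least $\psi(z)\sin(1/m)$ from the other lines.

Along each line we place discs $B_i$ with centres $z_i$ and radii $\ell_i=\psi(z_i)/(100m)$. The
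arc length from $z_i$ to $z_{i+1}$ is $5\ell_i$. We start at the distance $re^{-s}/20$ from $z_P$,
and stop on coming within $Re^{-s}/20$ of $z_T$. All discs are disjoint, and each line carries
$n\le Cm(\rho+s)$ of them. Points of consecutive discs are less than
$10\min(\ell_i,\ell_{i+1})$ apart.

We keep only three classes of dipoles with $x_1\in B_i$:
\begin{itemize}
\item $\mathcal C_i$, defined by $10\ell_i\le|d|\le20\ell_i$, for every disc;
\item $\mathcal P_i$, defined by $|x_2-z_P|<\psi(z_i)/10$, for the discs with $|z_i-z_P|\le r/20$;
\item $\mathcal T_i$, defined by $|x_2-z_T|<\psi(z_i)/10$, for the discs with $|z_i-z_T|\le R/20$.
\end{itemize}
Any two of these dipoles attached to the same disc, or to consecutive discs, have $k\ge1$. The same
holds between $P$ and $\mathcal P_i$, and between $T$ and $\mathcal T_i$. The measure of
$\mathcal C_i$ is a pure number. Each line has at least $cms$ classes $\mathcal P_i$, each of
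measure at least $c/m^2$. Their total measure is at least $cs/m$, and likewise for the
$\mathcal T_i$. Different lines use disjoint sets of vertices, so they give independent channels.

Consider one channel by itself. Let $n_i$ be the number of reached vertices in
$\mathcal C_i\cup\mathcal P_i$, and call the disc \emph{full} if $n_i\ge N$. We follow the counter
$V=\sum_i\min(n_i,\lceil N\rceil)$. There are three cases.
\begin{itemize}
\item No disc is full. Emission from $P$ into the $\mathcal P_i$, and from each disc into its own
$\mathcal C_i$, raises $V$ at a rate of at least $c(s/m+V)$.
\item Some discs are full and some are not. Then two consecutive discs differ in this respect, and
$V$ rises at a rate of at least $cN$.
\item All discs are full. Then reached vertices linked to $T$ appear in the $\mathcal T_i$ at a
rate of at least $cs/m$. We count the first of them as the last step of the counter.
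\end{itemize}
We may therefore use \eq{count} with $R_V=c\min(N,s/m+V)$ for $V<n\lceil N\rceil$, and with the
rate $cs/m$ for the last step. The sum of the inverse rates is at most $C(\ln N+n)$, which is below
$Y/4$ if $C_0$ is large. Take $\theta=\frac c2\min(N,s/m)$. The channel then fails to connect $P$
to $T$ with probability at most $e^{-\theta Y/2}$, and so $S\le e^{-m\theta Y/2}$.
\end{proof}

\subsection{The general formula}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
Since $\ep Y\le\xi\le\kappa Y$, it suffices to compare $-\ln S$ with
\[
F=\frac{Y^2}{1+\sqrt{Y/N}+\rho/N}.
\]

\emph{Upper bound.} For $Y\le N$ we have $F\ge cY^2$, and Lemma \ref{L1} applies. Let $Y>N$. By
symmetry we may assume $\rho_P\ge\rho/2$. Put $L=\max(\rho_P,\sqrt{NY})$ and use Lemma \ref{L4}
with $v=L/(\kappa Y)\le1$. The last term in that lemma vanishes if $L=\rho_P$. Otherwise it is at
most $YL=NY^2/L$. Hence $-\ln S\le CNY^2/L\le CF$.

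\emph{Lower bound.} Put $\delta=1/(4C_0)$. If $\rho\le\delta Y$, we take
\[
s_*=\min\big(Y,\sqrt{NY}\big),\qquad s=\delta s_*,\qquad
m=\max\Big(1,\Big\lfloor\frac{\delta Y}{\rho+s_*}\Big\rfloor\Big).
\]
Then $m(\rho+s)\le2\delta Y$. Since $s_*^2\ge Y$ and $Y$ is large, we also have $m\le s$. Lemma
\ref{L5} gives
\[
-\ln S\ge cY\min\Big(s_*,\frac{NY}{\rho+s_*}\Big)\ge cF .
\]
If $\rho>\delta Y$, then $F\le CY\min(Y,N)$. We use Lemma \ref{L3} with $\ep/4$ and
$q=\lfloor\min(Y,N/N_{\ep/4})\rfloor$. Both terms in \eq{copies} are exponentially small in $Y$.
Hence $-\ln S\ge c_\ep qY\ge c_\ep F$.
\end{proof}

\section{The exact BFKL kernel}

We prove Theorem \ref{T2} with the same slowly growing clouds. The emission rate is no longer
bounded, so we have to show that merging controls it. In this section the constants may depend on
$P$ and $T$.

\subsection{The restricted cascade}

Let $10r_0$ be the least distance between the four ends of $P$ and $T$. Put
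\[
v=(N/Y)^{1/6}\le1,\qquad a(y)=\frac{r_0}Y\,e^{-v(Y-y)} .
\]
Draw discs of radius $a(y)$ around the two ends of $P$. A splitting is \emph{allowed} if $z$ lies
in a disc that contains an end of the parent. In the \emph{restricted cascade} all other splittings
are switched off, and $\Gamma(y)$ denotes their total rate. This cascade has one \emph{long} dipole,
which joins the two discs. All other dipoles are \emph{short}, with both ends in one disc. We put
$Q=\sum_{\rm short}|d|^2/a^2$, and treat $T$ in the same way. From now on all averages refer to the
restricted cascades. With the cutoff, the splitting rate per dipole is bounded, so the number of
dipoles has finite moments.

The histories of the true cascade with only allowed splittings are those of the restricted cascade,
weighted by $\exp(-\int\Gamma\,dy)$. For ends inside the discs, \eq{born} gives
$f\le C|d|^2|d'|^2$. By Jensen's inequality,
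\begin{equation}\label{FK}
-\ln S\le\int_0^{Y_0}\!\av{\Gamma_P}\,dy+\int_0^{Y-Y_0}\!\av{\Gamma_T}\,dy
+C\Big(1+\frac{\av{Q_P}}{Y^2}\Big)\Big(1+\frac{\av{Q_T}}{Y^2}\Big),
\end{equation}
where $Q_P$ and $Q_T$ are taken at the collision.

Let $\varphi(x)$ be as in Lemma \ref{L4}, and let $K\ge4$ be a constant to be fixed. For a point
$x$ in a disc we define
\begin{gather*}
t(x)=\frac1v\ln\frac a{\varphi(x)},\qquad\ell(x)=\frac{v\varphi(x)}K,\qquad
w(x)=e^{-Kt}\big(2-\min(1,\sqrt t\,)\big),\\
u(x,l)=w(x)\,\min\big(1,l/\ell(x)\big)^{1/2}.
\end{gather*}
At the centres of the discs we put $u=0$. Let $U$ be the sum of $u(x_1,|d|)+u(x_2,|d|)$ over all
dipoles. We also need
\begin{equation}\label{G}
G=\sum_d\ln\Big(1+\frac{|d|^2}{v^2a^2}\Big)\le\frac Q{v^2}+CvY .
\end{equation}
The last term comes from the long dipole, and we used $vY\ge Y^{5/6}$.

For a splitting of a dipole of size $l$, let $x$ be the end nearer to $z$ and $x'$ the other end.
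Put $\zeta=|z-x|$ and $l'=|z-x'|$. Then $\max(\zeta,l/2)\le l'\le l+\zeta$, and the rate
(\ref{exact}), integrated over the angle, is at most
\begin{equation}\label{zeta}
C\min(1,l^2/\zeta^2)\,d\zeta/\zeta .
\end{equation}

\subsection{Three estimates}

\emph{The forbidden rate.} A forbidden splitting has
$\zeta\ge a-\varphi(x)\ge\frac12va\min(t,1)$, where $t=t(x)$. Put $X=l/(va)$. By \eq{zeta} the end
$x$ contributes to $\Gamma$ at most
\[
C\ln\Big(1+\frac{4X^2}{\min(t,1)^2}\Big)\le
C\ln(1+X^2)+C\min(1,X)^{1/2}\,t^{-1/2}\,\mathbf 1_{t<1}.
\]
Now $X\le l/\ell(x)$ and $-\partial_yw-Kw=\frac12e^{-Kt}t^{-1/2}\mathbf 1_{t<1}$. Therefore
\begin{equation}\label{E1}
\Gamma\le CG+Ce^K\big(-\partial_yU-KU\big),
\end{equation}
where $\partial_y$ is taken at fixed dipoles.

\emph{The growth of $U$.} An allowed splitting changes $U$ by
\[
u(x,\zeta)+u(z,\zeta)+\big[u(z,l')-u(x,l)\big]+\big[u(x',l')-u(x',l)\big].
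\]
The last bracket is at most $u(x',l)(\zeta/l)^{1/2}$, and its integral with the weight
(\ref{zeta}) is at most $Cu(x',l)$. For the other three terms there are two cases.

If $\zeta\le\ell(x)$, then $K|t(z)-t(x)|\le2\zeta/\ell(x)$. So $w(z)/w(x)$ and $\ell(z)/\ell(x)$
are both $1+O((\zeta/\ell(x))^{1/2})$, with constants independent of $K$. The three terms add up to
at most $Cu(x,l)\big(\zeta/\min(l,\ell(x))\big)^{1/2}$. The integral over $\zeta\le\ell(x)$ is at
most $Cu(x,l)$.

If $\zeta>\ell(x)$, the three terms add up to at most $w(x)+2w(z)$. Both $\varphi(x)$ and
$\varphi(z)$ are below $2K\zeta/v$, and $w\le2(\varphi/a)^4\le2$. The sum is thus at most
$C_K\min(1,\zeta/va)^4$. Its integral is at most $C_K\ln(1+X^2)$.

Altogether, splittings raise $U$ at a mean rate of at most $C_1U+C_KG$, where $C_1$ does not depend
on $K$. Merging can only lower $U$. We fix $K=C_1+4$ and use Eqs.~(\ref{G}) and (\ref{E1}) to
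obtain
\begin{equation}\label{E2}
\frac{d\av U}{dy}+\av U+c\av\Gamma\le C_2\Big(\frac{\av Q}{v^2}+vY\Big).
\end{equation}

\emph{The growth of $Q$.} The increase of $a$ lowers $Q$. The splitting of a short dipole raises
$a^2Q$ by at most $2\zeta^2+2l\zeta$, and the splitting of the long one raises it by $\zeta^2$. In
both cases $\zeta\le2a$. By \eq{zeta}, the mean rate at which splittings raise $Q$, plus $Q$
itself, is at most
\begin{equation}\label{gain}
C+C\sum_{\rm short}\frac{l^2}{a^2}\Big(1+\ln\frac{2a}l\Big).
\end{equation}
Call a short dipole \emph{tiny} if $l/a\le\delta v^2(\varphi/a)^{K/v}$, where $\varphi$ is the
larger of the values at its two ends. Its contribution to $U$ is at least
$(\varphi/a)^{K/v}(l/a)^{1/2}$. Its term in (\ref{gain}) is at most $C\delta v^2$ times this
quantity. We fix $\delta$ so small that all tiny dipoles together contribute at most $v^2U/C_2$.

Now take a cell of mesh $2^j=2ae^{-\lambda}$, $\lambda\ge0$, which contains $n$ short dipoles that
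are not tiny. Their terms in (\ref{gain}), minus the loss from their merging, are at most
\begin{equation}\label{cell}
\frac{4^j}{a^2}\Big(C(1+\lambda)\,n-\frac{n(n-1)}{2N}\Big)\le CN(1+\lambda)^2\,\frac{4^j}{a^2}.
\end{equation}
These dipoles have $\varphi/a\le(4e^{-\lambda}/\delta v^2)^{v/K}\le Ce^{-v\lambda/K}$. At fixed $j$
the squares of such cells therefore have a total area of at most $Ca^2e^{-2v\lambda/K}$. The values
of $\lambda$ are spaced by $\ln2$, so the sum of (\ref{cell}) over all cells is at most
$CN\sum_\lambda(1+\lambda)^2e^{-2v\lambda/K}\le CN/v^3$. Hence
\begin{equation}\label{E3}
\frac{d\av Q}{dy}+\av Q\le\frac{v^2}{C_2}\av U+\frac{CN}{v^3}.
\end{equation}

\subsection{The bound on the $S$-matrix}

We multiply \eq{E3} by $C_2/v^2$ and add it to \eq{E2}. Since $N/v^5=vY$, the result is
\[
\frac d{dy}\Big\langle U+\frac{C_2}{v^2}\,Q\Big\rangle+c\av\Gamma\le CvY .
\]
At $y=0$ we have $U=Q=0$. Thus $\int\av\Gamma\,dy\le CvY^2$ and $\av Q\le Cv^3Y^2$ for all $y\le Y$.
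\eq{FK} now gives $-\ln S\le CvY^2$, which proves Theorem \ref{T2}.\qed

The proof uses only an upper bound on the splitting rate, and merging enters only through
\eq{cell}. The theorem therefore also holds if merging is replaced by a veto on the splittings that
would put more than $N$ dipoles in a cell. In that version the colour chain is never broken.

\section{Conclusions}

Our main result is \eq{MAIN}, which includes all loops and holds at arbitrarily high energy. With
\eq{GS} it gives three regimes in the saturation domain:
\begin{equation}
-\ln S\ \begin{cases}
\ \simeq\ \xi^2/4\kappa, & \ln(1/\as)\ll Y\ll1/\as^2,\\[2pt]
\ \asymp\ Y^{3/2}/\as, & Y\ge1/\as^2,\quad\rho\le\sqrt Y/\as,\\[2pt]
\ \asymp\ Y^2/(\as^2\rho), & Y\ge1/\as^2,\quad\rho\ge\sqrt Y/\as .
\end{cases}
\end{equation}
The sign $\asymp$ means equality up to constant factors.

The first line establishes, for the leading term of $\ln S$, the geometrical scaling proposed in
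Ref.~\cite{L06}, and it selects the second of the two exponents found there. The value $1/4\kappa$
itself is that of Refs.~\cite{IM,L24}. What is new in this line is the proof that the short loops
leave it unchanged as long as $\as^2Y\ll1$. This window closes at $\ln(1/x)\sim1/\as^3$, which is
earlier than the estimate $1/\as^4$ given in Refs.~\cite{L26,CG} for the sum of large loops.

The other two lines show that at fixed coupling the high energy limit has no geometrical scaling.
This cannot be repaired by a new saturation scale $\rho_s(Y)=\lambda Y+o(Y)$ with
$0<\lambda\le\kappa$. Indeed, fix $\rho$ and compare the points $(Y,\rho)$ and
$(2Y,\rho+\rho_s(2Y)-\rho_s(Y))$. They have the same scaling variable, but $-\ln S$ is of order
$Y^{3/2}$ at the first and of order $Y$ at the second.

A violation of scaling near the saturation line is expected from the analogy with statistical
physics \cite{IMM,IST}, and the correlations of this noise in impact parameter were studied in
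Ref.~\cite{MM}. Our effect concerns the interior of the saturation domain. Its closest precursor is
the result of Meerson and Sasorov \cite{MES} that slowing down a one-dimensional front costs an
exponent proportional to $N$ times the duration. In the transverse plane this cost acquires the
factor $1/v$ from the edge of the cloud. Its balance against the radiation of the quarks produces
the power $3/2$, which to our knowledge has not been found before.

The results have definite limits. Theorem \ref{T1} refers to \eq{Z}, whose merging vertices come
from frame independence and are not derived from QCD. It does not give the coefficient of
$Y^{3/2}/\as$, and it does not cover the vicinity of the saturation line. For the exact kernel we
have only the one-sided bound of \eq{EX}, and we do not claim that its exponent is sharp. It is
sufficient, however, to exclude $S\sim\exp(-C\xi^2)$ as the high energy limit of that cascade, for
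any $C>0$. Neither theorem applies to the Braun Hamiltonian used in Ref.~\cite{L26}.

\end{document}
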